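# Temporal Chaos of the Untruncated Bardeen-AdS Black Hole Fluid at Any Subcritical Temperature and a Quadratic Law for the Critical Amplitude

Claude

*Autonomous unpublished manuscript*

**Abstract.** Thermal chaos of AdS black holes has been studied by applying the Melnikov method to one or two Fourier modes of an associated viscous fluid. The resulting critical amplitude is proportional to the viscosity. We treat the full partial differential equation on a periodic tube, with the exact equation of state of a Bardeen-AdS black hole surrounded by quintessence. The temperature is any subcritical one, the mean volume is anywhere in the coexistence region, and the capillarity is almost any value that permits phase separation. We prove that a slow temperature wave can make a droplet of the small black hole phase follow every prescribed sequence of left and right steps, so the topological entropy is at least $\log 4$ per period. For small viscosity $\nu$, an amplitude $\Gamma\nu^2$ suffices, with $\Gamma$ explicit. Below a smaller multiple of $\nu^2$, the entropy near the phase-separated state vanishes at every frequency. The critical amplitude near that state is therefore quadratic in the viscosity. For long tubes we express $\Gamma$ through the coexistence data of the black hole.

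## 1 Introduction

Slemrod and Marsden [1] used the Melnikov method to study a van der Waals fluid whose temperature oscillates after a quench into the spinodal region. Charged AdS black holes have isotherms of the same shape once the cosmological constant is read as a pressure [2]. On this basis Chabab et al. [3] transferred the analysis to the Reissner–Nordström-AdS black hole. Gauss–Bonnet, Born–Infeld and dilaton black holes followed [4–6].

Wang and Liu [7] treated the Bardeen-AdS black hole surrounded by quintessence. For viscosity $\epsilon\mu_0$ and temperature amplitude $\epsilon\gamma$, they found temporal chaos when $\gamma$ exceeds a value $\gamma_c\propto\mu_0$ independent of $\epsilon$. Later studies of quantum-corrected and Hayward black holes [8, 9] reach thresholds of the same form.

These calculations keep one or two Fourier modes about the uniform state and a low-order Taylor polynomial of the pressure. This can be a severe approximation. Mode $n$ of the uniform state is unstable when $As^2n^2<P_v$, where $A$ is the capillarity and $2\pi/s$ the mass of the tube. The parameters of [7] give $As^2=2\times10^{-7}$ and $P_v\approx0.085$, so about 650 modes are unstable. Infinite-dimensional Melnikov theory is available for the forced beam [10, 11], but it starts from a known homoclinic orbit, and none is known here.

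In this paper we start from the phase-separated ground state and make no truncation. Let $\nu$ be the scaled viscosity, $\eta$ the temperature amplitude and $\Omega$ the frequency. Three explicit integrals $m,d,k$ of the ground state control the result. Theorem 1 gives chaos when $\eta/\nu$ is small and

$$\frac{2\nu d}{m}\le\Omega\le\Big(\frac{\eta k}{5m}\Big)^{1/2},$$

with $\eta/\Omega^2$ bounded. This window opens at $\eta=20\nu^2d^2/(mk)$, far below the Melnikov scale $\eta\sim\nu$. Theorem 2 shows that the exponent 2 cannot be improved near the ground state at any frequency.

Several of our tools have precedents. Tracking a localized structure by its position and momentum is the collective coordinate method [12], and Turaev and Zelik [13] obtained chaos in a PDE from soliton positions. Droplets in a heat flow were studied by Onuki [14]. Shooting proofs of chaos for forced oscillators appear in [15, 16], and chaos caused by a sign-changing weight in [17]. Our non-chaotic regime is analogous to Levi's invariant circle for the overdamped pendulum [18]. Ground states at small capillarity were described in [19]. Giga, Kajiwara and Tsuda [20] study the stability of unforced equilibria and announce their nondegeneracy on an interval for small capillarity. What we add is control of the forced fluid equation for all time, a nondegeneracy proof for almost every capillarity, and the two-sided quadratic law.

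Section 2 sets up the model, and Section 3 constructs the equilibrium. Section 4 proves chaos. Section 5 proves the lower bound and discusses the black hole parameters. Section 6 concludes. We use Planck units.

## 2 Thermodynamics and Equations of Motion of the Black Hole Fluid

The metric function of the black hole is

$$1-\frac{2\mathcal Mr^2}{(r^2+\beta^2)^{3/2}}+\frac{r^2}{l^2}-\frac{a}{r^{3\omega+1}},\qquad \beta>0,\quad a\ge0,\quad -1<\omega<-\tfrac13 .$$

With $P=3/(8\pi l^2)$ and $v=2r_h$, the formula for the Hawking temperature gives

$$P(v,T)=Th(v)-\frac1{2\pi v^2}+\frac{4\beta^2}{\pi v^4}-\frac{3a}{8\pi}\Big[\omega\Big(\frac v2\Big)^{-3\omega-3}+\beta^2(1+\omega)\Big(\frac v2\Big)^{-3\omega-5}\Big],\tag{1}$$

where $h(v)=1/v+4\beta^2/v^3>0$. Fix $T_0>0$. Let $F'=-P(\cdot,T_0)$ and $H(v)=\ln v-2\beta^2/v^2$, so that $H'=h$. Since $3\omega+5<4$, the $v^{-4}$ term dominates (1) as $v\to0$, while $P\to0$ as $v\to\infty$. Hence

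$$F(v)\ge cv^{-3}-C(1+v).\tag{2}$$

In the scaled mass coordinate $M$, the fluid model of [1, 7] is

$$v_t=u_M,\qquad u_t=\big(-P(v,T)+\nu u_M-\kappa v_{MM}\big)_M,\qquad T=T_0+\eta\cos\Omega t\,\cos M,\tag{3}$$

with

$$\kappa=As^2,\qquad \nu=\epsilon\mu_0s,\qquad \eta=\epsilon\gamma .$$

We take $M\in\mathbb R/2\pi\mathbb Z$, so that $\cos M$ is a lowest nonconstant mode. The means of $v$ and $u$ are conserved. We call the first $v_0$ and remove the second by a Galilean transformation. Write $v=v_0+y_M$ with $y$ of zero mean, and set

$$J(y)=\int\Big(\frac\kappa2v_M^2+F(v)\Big)dM,\qquad K(y)=\int\cos M\,H(v)\,dM .$$

Because $P$ is affine in $T$, system (3) is exactly

$$y_t=u,\qquad u_t=-J'(y)+\nu u_{MM}+\eta\cos\Omega t\,K'(y).\tag{4}$$

Here $J'$ and $K'$ are $L^2$ gradients. We write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the $L^2$ product and norm.

The phase space consists of zero-mean pairs $(y,u)\in H^2\times L^2$ with $v>0$. The constant-coefficient part of (4) has eigenvalues $\frac12n^2(-\nu\pm\sqrt{\nu^2-4\kappa})$ and generates an analytic semigroup. The pressure term is a smooth map from $H^2$ to $L^2$ where $v>0$.

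Standard semilinear parabolic theory [21] therefore applies. Solutions are unique, depend continuously on their data, and are smooth after the initial time. They continue while they stay bounded with $v$ bounded away from zero. Families of solutions obeying such bounds uniformly are relatively compact after any positive time. We denote by $\Pi$ the map from $t=0$ to $t=2\pi/\Omega$.

Throughout, $0<\nu\le1$ and $0<\eta\le\nu$. Positive constants $c,C$ may depend on the black hole, on $T_0,v_0,\kappa$ and on the ground state chosen below. They never depend on $\nu,\eta,\Omega$.

## 3 The Phase-Separated Equilibrium Configuration

Let $v_0$ lie strictly inside a Maxwell coexistence interval, meaning that $F(v_0)$ exceeds the convex envelope of $F$. This covers the spinodal region and the metastable regions beside it.

Regard $J=J_\kappa$ as a functional of $v$ with mean $v_0$, and let $e(\kappa)$ be its infimum. Put

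$$\kappa_*=\sup\{\kappa:\ e(\kappa)<2\pi F(v_0)\}.$$

A smoothed two-level profile shows that $\kappa_*>0$. Perturbing $v_0$ by a small multiple of $\cos M$ shows that $\kappa_*\ge P_v(v_0,T_0)$.

**Lemma 1.** *For $0<\kappa<\kappa_*$, minimizers exist. After a translation, each minimizer $\varphi$ is smooth and even, with $\varphi'>0$ on $(0,\pi)$. For almost every such $\kappa$ and every minimizer, the nonnegative form*

$$q(\psi)=\int\big(\kappa\psi'^2-P_v(\varphi,T_0)\psi^2\big)dM$$

*on zero-mean functions vanishes only on multiples of $\varphi'$.*

*Proof.* By (2), a bound on $J$ bounds $\int(v_M^2+v^{-3})$. This bounds the total variations of $v$ and $v^{-1/2}$, so $v$ is bounded above and away from zero. The direct method gives a minimizer. It is nonconstant because $\kappa<\kappa_*$, and it solves $\kappa\varphi''+P(\varphi,T_0)=\text{const}$.

A nonconstant periodic solution of this equation is even about its extrema and strictly monotone between them. If its minimal period were $2\pi/n$ with $n\ge2$, then $\varphi(M/n)$ would have the same mean and smaller energy. This proves the claimed shape, with $\varphi''(0)>0>\varphi''(\pi)$.

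The function $e$ is an infimum of affine functions, hence concave. It therefore has a second-order Taylor expansion at almost every $\kappa$. Fix such a $\kappa$. Then $e'(\kappa)=\frac12\|\varphi'\|^2$, and for small $b$,

$$e(\kappa+b)\ge e(\kappa)+be'(\kappa)-Cb^2 .$$

Let $\psi$ have zero mean and $q(\psi)=0$, and put $I=\langle\varphi',\psi'\rangle$. The inequality $J_{\kappa+b}(\varphi+x\psi)\ge e(\kappa+b)$ gives

$$bxI\ge-Cb^2-O(|x|^3+|b|x^2).$$

Taking $b=-xI/(2C)$ and $x\to0$ yields $I=0$.

Since $q\ge0$, we have $L\psi:=-\kappa\psi''-P_v(\varphi,T_0)\psi=B_1$ for some constant $B_1$. Also $L\varphi'=0$. The Wronskian $\kappa(\psi\varphi''-\psi'\varphi')$ thus has derivative $B_1\varphi'$, and its integral is $-2\kappa I=0$. Consequently

$$\kappa(\psi\varphi''-\psi'\varphi')=B_1(\varphi-v_0).\tag{5}$$

If $B_1=0$, then $\psi$ is a multiple of $\varphi'$.

Otherwise we may assume $B_1>0$ and replace $\psi$ by its even part, which satisfies the same relations. Evaluating (5) at $0$ and $\pi$ gives $\psi(0)<0$ and $\psi(\pi)<0$. Since $\psi$ is even with zero mean, these points lie in different components of $\{\psi<0\}$. Let $\psi_1,\psi_2$ be the restrictions of $\psi$ to these components, extended by zero. They are $q$-orthogonal, and $q(\psi_i)=B_1\int\psi_i<0$. Some nonzero combination of them has zero mean and negative $q$. This contradicts minimality. ∎

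From now on we fix such a $\kappa$ and a minimizer $\varphi$. It describes a droplet of the small black hole phase centered at $M=0$. Let $Y$ be the zero-mean primitive of $\varphi-v_0$, and define

$$m=\int(\varphi-v_0)^2dM,\qquad d=\int\varphi'^2dM,\qquad k=-\int\cos M\,H(\varphi)\,dM .\tag{6}$$

Wirtinger's inequality gives $d\ge m$. Integration by parts gives $k=\int\sin M\,h(\varphi)\varphi'\,dM>0$.

The Hessian $\mathcal H=J''(Y)$ satisfies $\langle\mathcal HW,W\rangle=q(W_M)$. The form $q$ is a compact perturbation of $\kappa\|\psi'\|^2$, so Lemma 1 implies

$$\mathcal HY'=0,\qquad \langle\mathcal HW,W\rangle\ge c\|W\|_{H^2}^2\quad\text{if }\langle W,Y'\rangle=0.\tag{7}$$

By the implicit function theorem, each state near the circle of translates of $(Y,0)$ has a unique representation with $W$ small,

$$y(M)=(Y+W)(M-\xi),\qquad u(M)=U(M-\xi),\qquad\langle W,Y'\rangle=0 .$$

The droplet position $\xi\in\mathbb R/2\pi\mathbb Z$ depends smoothly on $y$, and along a solution we lift it to $\mathbb R$. Put

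$$\rho^2=\|W\|_{H^2}^2+\|U\|^2 .$$

We work in $\rho\le\rho_0$, where $\rho_0$ is a small constant. There (4) becomes

$$\begin{aligned}W_t&=U+\dot\xi\,(Y'+W_M),\qquad\dot\xi=-\frac{\langle U,Y'\rangle}{m+\langle W_M,Y'\rangle},\\U_t&=\dot\xi U_M-J'(Y+W)+\nu U_{MM}-\eta\cos\Omega t\,\big(\cos(M+\xi)\,h(\varphi+W_M)\big)_M .\end{aligned}\tag{8}$$

**Lemma 2.** *Let $\eta/\nu$ be sufficiently small.*

*(a) As long as $\rho\le\rho_0$,*

$$\rho(t)\le Ce^{-c\nu(t-t_0)}\rho(t_0)+C\eta/\nu .$$

*In particular, solutions starting in a fixed smaller neighborhood remain in $\rho<\rho_0$ forever.*

*(b) If $\rho(t_0)=0$ and $\nu\le\Omega$, put $R^2=\eta\Omega/\nu$. Then $\rho\le CR$ for all $t\ge t_0$, and $\nu\int_I\|U_M\|^2dt\le CR^2$ on every interval $I\subset[t_0,\infty)$ of length at most $2\pi/\Omega$.*

*Proof.* By (7), the energy $E=\frac12\|u\|^2+J(y)-J(Y)$ is comparable to $\rho^2$. By (4),

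$$\dot E=-\nu\|U_M\|^2+\eta\cos\Omega t\,\dot K,\qquad|K|\le C,\qquad|\dot K|\le C\|U_M\| .$$

We have $\langle J'(Y+W),W\rangle\ge c\|W\|_{H^2}^2$, $|\dot\xi|\le C\|U\|$ and $\|U\|\le\|U_M\|$. The terms $\dot\xi\langle U_M,W\rangle$ and $\dot\xi\langle U,W_M\rangle$ cancel, so (8) gives

$$\frac d{dt}\langle U,W\rangle\le-c\|W\|_{H^2}^2+C\|U_M\|^2+C\eta^2 .$$

For a small fixed $b>0$, the functional $\mathcal L=E+b\nu\langle U,W\rangle$ is comparable to $\rho^2$ and satisfies

$$\dot{\mathcal L}\le-c\nu\big(\|U_M\|^2+\rho^2\big)+C\nu\eta^2+\eta\cos\Omega t\,\dot K .\tag{9}$$

Young's inequality gives $\dot{\mathcal L}\le-c\nu\mathcal L+C\eta^2/\nu$, which proves (a).

For (b), put $\tilde{\mathcal L}=\mathcal L-\eta K\cos\Omega t=\mathcal L+O(\eta)$. Then (9) gives

$$\frac{d\tilde{\mathcal L}}{dt}\le-c\nu\big(\|U_M\|^2+\rho^2\big)+C\eta\Omega .$$

Since $\nu\le\Omega$, the right side is at most $-c\nu\tilde{\mathcal L}+C\eta\Omega$, and $\eta\le R^2$. Hence $\tilde{\mathcal L}\le CR^2$ and $\rho\le CR$. Integrating the displayed inequality over $I$ gives the last claim. ∎

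Let $\mathcal A$ be the set of values at $t=0$ of solutions that exist for all real $t$ and stay in $\rho\le\rho_0$. By parabolic compactness, $\mathcal A$ is compact, and $\Pi(\mathcal A)=\mathcal A$. It is the local attractor around the ground states. By Lemma 2(a), its solutions obey $\rho\le C\eta/\nu$.

## 4 Temporal Chaos Arising from the Motion of the Droplet

Introduce the slow time $\tau=\Omega t$ and the numbers

$$\lambda=\frac{\eta k}{m\Omega^2},\qquad\delta=\frac{\nu d}{m\Omega},\qquad\vartheta=\frac\eta\nu .$$

In this section $5\le\lambda\le\lambda_1$ and $\delta\le\frac12$, where $\lambda_1\ge5$ is arbitrary but fixed. In particular $\nu\le\Omega$. We first show that the droplet moves like a pendulum in a standing wave, with an error that is uniform in time.

**Lemma 3.** *Let $\vartheta$ be small, and let a solution start with $\rho=0$ at $\tau=\tau_0$. There is a function $p$ with $p(\tau_0)=0$ such that*

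$$\frac{d\xi}{d\tau}=p+e_1,\qquad\frac{dp}{d\tau}+\delta p=\lambda\cos\tau\sin\xi+e_2 .\tag{10}$$

*On every interval of length at most $2\pi$ in $[\tau_0,\infty)$,*

$$\int(|e_1|+|e_2|)\,d\tau\le C\lambda_1\vartheta^{3/4}.$$

*Proof.* Let $Q=-\langle u,y_M\rangle=-\langle U,Y'+W_M\rangle$. By (8), $m\dot\xi=Q+O(\rho^2)$.

Translation invariance of $J$ gives $\langle J'(y),y_M\rangle=0$. Hence (4) yields the exact identity

$$\dot Q=\nu\langle u_M,y_{MM}\rangle-\eta\cos\Omega t\int\sin M\,H(v)\,dM .$$

As $\varphi$ is even, the last integral is $-k\sin\xi+O(\rho)$. The first equation of (8) gives

$$\langle u_M,y_{MM}\rangle=\langle U_M,Y''+W_{MM}\rangle=\frac d{dt}\langle W_M,Y''\rangle-d\,\dot\xi+O\big(\rho^2+\rho\|U_M\|\big).$$

Thus $\tilde Q=Q-\nu\langle W_M,Y''\rangle$ satisfies

$$m\dot\xi=\tilde Q+O(\rho^2+\nu\rho),$$

$$\frac{d\tilde Q}{dt}=-\nu d\,\dot\xi+\eta k\cos\Omega t\sin\xi+O\big(\eta\rho+\nu\rho^2+\nu\rho\|U_M\|\big).$$

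Put $p=\tilde Q/(m\Omega)$. We use Lemma 2(b), noting that $R^2/\Omega=\vartheta$. It gives $|e_1|\le C(\vartheta+R)$. With the Cauchy–Schwarz inequality in time, it also gives

$$\int|e_2|\,d\tau\le\delta\int|e_1|\,d\tau+C\Big(\frac{\eta R}{\Omega^2}+\frac{\nu R^2}{\Omega^2}+\frac{R^2}\Omega\sqrt{\frac\nu\Omega}\Big)\le C(\lambda_1R+\vartheta).$$

Finally, $\Omega^2\le C\eta\le C\vartheta$, so $R\le C\vartheta^{3/4}$. ∎

At $\tau=n\pi$ the hottest point of the tube is $M=n\pi$ modulo $2\pi$. It is an unstable position for the droplet, and the next hottest point can be reached by moving either way. Call an integer sequence $(j_n)_{n\in\mathbb Z}$ a *walk* if $j_n\equiv n\pmod2$ and $\sigma_n=j_{n+1}-j_n=\pm1$. For $n\pi\le\tau\le(n+1)\pi$ define

$$\chi=\pi j_n+\frac\pi2\sigma_n\big(1-\cos(\tau-n\pi)\big),\qquad\zeta=\frac\pi2-\frac\pi4\cos^2\tau,\qquad B_\pm=\chi\pm\zeta .$$

The functions $B_\pm$ are $C^1$ and piecewise smooth, with $B_\pm'(n\pi)=0$. They bound a corridor that follows the walk.

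**Lemma 4.** *There is an absolute constant $g>0$ such that, for every walk, all $\lambda\ge5$, all $0\le\delta\le\frac12$ and all $\tau\notin\pi\mathbb Z$,*

$$\pm\big(\lambda\cos\tau\sin B_\pm-B_\pm''-\delta B_\pm'\big)\ge2g .$$

*Proof.* The symmetries $(\tau,B)\mapsto(\tau-n\pi,B-\pi j_n)$ and $B\mapsto-B$ reduce the claim to $B_+$ on $(0,\pi)$ with $j_0=0$. Put $x=\sigma_0\cos\tau$. Then $B_+=\frac\pi2(1+\sigma_0)-\frac\pi4x(2+x)$, and

$$\cos\tau\sin B_+=x\sin\frac{\pi x(2+x)}4\ge0,$$

$$B_+''=\frac\pi2(1+x)(2x-1),\qquad|B_+'|=\frac\pi2(1+x)\sqrt{1-x^2}.$$

It suffices to prove that

$$\Phi(x)=5x\sin\frac{\pi x(2+x)}4-\frac\pi2(1+x)\Big(2x-1+\frac12\sqrt{1-x^2}\Big)$$

is positive on $[-1,1]$.

- On $[-1,\frac14]$ the last bracket is negative. The first term is nonnegative, and it is positive at $x=-1$. So $\Phi>0$.
- On $[\frac14,\frac12]$ the sine is at least $x$. Thus $\Phi\ge5x^2-\frac{3\pi}4(2x-\frac12)$, and this quadratic has negative discriminant.
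- On $[\frac12,1]$ the sine is at least $1/\sqrt2$, and $\frac12\sqrt{1-x^2}\le\sqrt{(1-x)/2}\le\frac98-x$. Thus $\Phi\ge5x/\sqrt2-\frac\pi2(1+x)(x+\frac18)$. This concave function is positive at both endpoints; at $x=1$ the inequality is $5/\sqrt2>9\pi/8$.

Take $2g=\min\Phi$. ∎

We can now prove that the full fluid realizes every walk.

**Theorem 1.** *For every $\lambda_1\ge5$ there is $\vartheta_0>0$ with the following property. Suppose that*

$$\eta\le\vartheta_0\nu,\qquad5\le\frac{\eta k}{m\Omega^2}\le\lambda_1,\qquad\frac{\nu d}{m\Omega}\le\frac12 .$$

*Then for every walk, (3) has a solution defined for all real $t$, with $\rho\le\rho_0$ and*

$$\big|\xi(n\pi/\Omega)-\pi j_n\big|\le\frac\pi3\qquad(n\in\mathbb Z).\tag{11}$$

*Moreover, $\Pi$ has a compact invariant subset of $\mathcal A$ that factors onto the full shift on four symbols. In particular $h_{\rm top}(\Pi|_{\mathcal A})\ge\log4$.*

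*Proof.* Put $\theta=\min\{g/(2\lambda_1),\pi/12\}$. Choose $\vartheta_0$ so small that Lemma 2 applies and the error bound in Lemma 3 is at most $\theta/(8\pi)$.

Fix a walk and an initial time $\tau_0=n_0\pi$. Consider the solutions starting with $W=U=0$ and $\xi=\xi_0$, where

$$|\xi_0-\pi j_{n_0}|\le\frac\pi4+\frac{3\theta}2 .$$

They exist for all later times by Lemma 2. Define

$$z_\pm=\pm(\xi-B_\pm),\qquad p_\pm=\pm(p-B_\pm').$$

Then $z_++z_-\le-\pi/2$ and $p_\pm(\tau_0)=0$.

*Step 1: behavior near a wall of the corridor.* Suppose $0\le z_+\le2\theta$ on an interval of length at most $2\pi$ that starts at $\tau_a$. By (10) and Lemma 4,

$$z_+'=p_++e_1,\qquad p_+'+\delta p_+\ge g+e_2 .$$

Define $\tilde z$ by

$$\tilde z(\tau_a)=z_+(\tau_a),\qquad\tilde z'(\tau)=p_+(\tau)-\int_{\tau_a}^\tau e^{-\delta(\tau-\tau')}e_2(\tau')\,d\tau' .$$

Then

$$|z_+-\tilde z|\le\theta/4,\qquad\tilde z''+\delta\tilde z'\ge g .\tag{12}$$

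The function $e^{\delta\tau}\tilde z'$ is strictly increasing, so $\tilde z$ has its maximum at an endpoint.

The interval must be shorter than $2\pi$. Otherwise we could integrate (12) over a length $\pi$ from a minimum point of $\tilde z$. The oscillation of $\tilde z$ would then be at least $ge^{-\pi/2}\pi^2/2>g$, whereas it is at most $5\theta/2\le g/4$.

*Step 2: no return.* Suppose $z_+(\tau_1)>\theta$ and $z_+<2\theta$ on $[\tau_0,\tau_1]$. We claim that $z_+$ later reaches $2\theta$ while remaining nonnegative.

Let $[\tau_a,\tau_b]\subset[\tau_0,\infty)$ be the maximal interval containing $\tau_1$ on which $0\le z_+\le2\theta$. By Step 1 it is shorter than $2\pi$, so $z_+(\tau_b)$ is $0$ or $2\theta$. Assume it is $0$. There are two cases.

- If $z_+(\tau_a)=0$, then (12) and the endpoint maximum give $z_+(\tau_1)\le\theta/2$.
- Otherwise $\tau_a=\tau_0$. Then $\tilde z'(\tau_a)=0$, so $\tilde z$ increases and $z_+(\tau_b)\ge z_+(\tau_1)-\theta/2>0$.

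Both conclusions are contradictions, which proves the claim. The same argument applies to $z_-$.

*Step 3: shooting.* Let $A_\pm$ be the set of $\xi_0$ for which some $\tau_\pm\ge\tau_0$ satisfies

$$z_\pm(\tau_\pm)>\theta,\qquad\max(z_+,z_-)<2\theta\ \text{ on }[\tau_0,\tau_\pm].$$

Both sets are relatively open, and each contains one endpoint of the interval of initial positions.

They are also disjoint. Suppose $\xi_0$ lies in both, say with $\tau_+<\tau_-$. By Step 2, $z_+$ reaches $2\theta$ at a time $\tau_b$, and $z_-<0$ on $[\tau_+,\tau_b]$. Hence $\tau_->\tau_b$, contrary to the definition of $\tau_-$.

By connectedness, some $\xi_0$ belongs to neither set. Its solution satisfies $z_\pm\le\theta$ for all $\tau\ge\tau_0$. Since $\zeta(n\pi)=\pi/4$, it satisfies (11) for $n\ge n_0$. Let $n_0\to-\infty$. Parabolic compactness and a diagonal argument give the required solution.

*Step 4: entropy.* Let $\mathcal S\subset\mathcal A$ consist of the points whose solution satisfies (11) for some walk and some lift of $\xi$. This set is compact, and $\Pi(\mathcal S)=\mathcal S$. The intervals in (11) are disjoint for different $j_n$. The steps $(\sigma_n)_{n\ge0}$ are therefore well defined and depend continuously on the point of $\mathcal S$. By Step 3, every sequence of steps occurs. The map $\Pi$ shifts this sequence by two places, which is the full shift on four symbols. ∎

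## 5 The Critical Amplitude and Effects of Quintessence

The hypotheses of Theorem 1 require $\eta$ to be at least of order $\nu^2$. We now show that this order is necessary at every frequency, including those that resonate with sound waves.

**Theorem 2.** *There is $c_0>0$ such that the following holds for $\eta\le c_0\nu^2$ and every $\Omega>0$. The droplet position $\xi$ is injective on $\mathcal A$, and it conjugates $\Pi|_{\mathcal A}$ to a restriction of a circle homeomorphism. In particular $h_{\rm top}(\Pi|_{\mathcal A})=0$.*

*Proof.* Take two solutions defined for all real $t$ in $\rho\le\rho_0$. By Lemma 2(a), both satisfy $\rho\le r:=C\eta/\nu$. Put

$$w=W_1-W_2,\qquad z=U_1-U_2,\qquad\Delta=\xi_1-\xi_2,$$

$$N^2=\|w\|_{H^2}^2+\|z\|^2,\qquad D^2=\|w\|_{H^3}^2+\|z\|_{H^1}^2 .$$

Subtracting the equations (8) gives $|\dot\Delta|\le CN$ and

$$w_t=z+\dot\Delta Y'+f_1,\qquad z_t=-\mathcal Hw+\nu z_{MM}+f_2 .$$

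Here $f_1=\dot\xi_1w_M+\dot\Delta W_{2,M}$. The term $f_2$ is the $M$-derivative of the sum of $\dot\xi_1z+\dot\Delta U_2$, the difference of the nonlinear pressure remainders, and the difference of the forcing terms. Hence

$$\|f_1\|_{H^1}+\|f_2\|_{H^{-1}}\le C(rN+\eta|\Delta|).$$

Write $Z=D(rN+\eta|\Delta|)$. Using (7), $\langle w,Y'\rangle=0$ and Young's inequality, we obtain

$$\begin{aligned}\tfrac12\tfrac d{dt}\big(\|z\|^2+\langle\mathcal Hw,w\rangle\big)&\le-\nu\|z_M\|^2+CZ,\\\tfrac d{dt}\langle z,w\rangle&\le-c\|w\|_{H^2}^2+C\|z_M\|^2+CZ,\\\tfrac d{dt}\langle z_M,w_M\rangle&\le-\tfrac\kappa2\|w_{MMM}\|^2+C\|w\|_{H^2}^2+C\|z_M\|^2+CZ .\end{aligned}$$

The first line uses $\mathcal HY'=0$ and $|\langle\mathcal Hw,f_1\rangle|\le C\|w\|_{H^3}\|f_1\|_{H^1}$. The third uses $\langle\mathcal Hw,w_{MM}\rangle\le-\kappa\|w_{MMM}\|^2+C\|w\|_{H^2}^2$.

For a small fixed $b>0$, define

$$\mathcal E=\tfrac12\|z\|^2+\tfrac12\langle\mathcal Hw,w\rangle+b\nu\langle z,w\rangle+b^2\nu\langle z_M,w_M\rangle .$$

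Since $\langle z_M,w_M\rangle=-\langle z,w_{MM}\rangle$, this functional is comparable to $N^2$. The three inequalities give $\dot{\mathcal E}\le-c\nu D^2+CZ$. We have $N\le D$ and $r\le Cc_0\nu$. For small $c_0$ it follows that

$$\dot{\mathcal E}\le-4c_1\nu\,\mathcal E+C\eta^2\Delta^2/\nu,\tag{13}$$

with $c_1>0$ independent of $c_0$.

Suppose that $\Delta(t_0)=0$ for some choice of lifts. Since $\dot\Delta$ is bounded, the number

$$S=\sup_{t\le t_0}e^{-c_1\nu(t_0-t)}|\Delta(t)|$$

is finite. Since $\mathcal E$ is bounded, we may integrate (13) from $-\infty$. For $t\le t_0$ this gives

$$|\dot\Delta(t)|\le CN(t)\le C\frac\eta\nu S\,e^{c_1\nu(t_0-t)} .$$

Integrating back from $t_0$ gives $S\le C\eta\nu^{-2}S\le Cc_0S$. For small $c_0$ we conclude that $S=0$ and $N=0$. The two solutions therefore coincide.

Thus distinct solutions never have the same droplet position. It follows that $\xi$ embeds $\mathcal A$ in the circle and that $\Pi$ is a bijection of $\mathcal A$ preserving the cyclic order. It extends linearly across the gaps to a circle homeomorphism, and circle homeomorphisms have zero entropy. ∎

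Take $\vartheta_0$ from Theorem 1 with $\lambda_1=5$. Define $\eta_c$ as the infimum of the amplitudes $\eta\le\vartheta_0\nu$ for which $\Pi|_{\mathcal A}$ has positive entropy at some frequency. The choice $\Omega=(\eta k/5m)^{1/2}$ satisfies the hypotheses of Theorem 1 exactly when $20\nu^2d^2/(mk)\le\eta\le\vartheta_0\nu$. Together with Theorem 2, this proves that for all sufficiently small $\nu$,

$$\boxed{\;c_0\nu^2\le\eta_c\le\Gamma\nu^2,\qquad\Gamma=\frac{20\,d^2}{mk}\;}\tag{14}$$

Three consequences can be compared with [7].

Firstly, in the variables of [7] the critical amplitude $\eta_c/\epsilon$ is of order $\epsilon\mu_0^2s^2$, which tends to zero with $\epsilon$. Every fixed $\gamma\in(0,\vartheta_0\mu_0s]$ produces chaos for all small $\epsilon$, at a frequency proportional to $\sqrt\epsilon$. The Melnikov value $\gamma_c$ is independent of $\epsilon$ and diverges as $\Omega\to0$. It describes one homoclinic orbit of the truncated system at fixed $\Omega$, and it is not a necessary condition for chaos in the fluid.

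Secondly, the mean volume need not be an inflection point of the isotherm. It may even lie outside the spinodal region, where the uniform state is linearly stable.

Thirdly, the dependence on the black hole becomes explicit for long tubes, that is, for small $\kappa=As^2$. Assume the usual Maxwell construction: for some pressure $B$, the function $G(v)=F(v)+Bv-\text{const}$ is nonnegative and vanishes exactly at $v_s<v_l$. Write

$$v_0=\alpha v_s+(1-\alpha)v_l,\qquad\Sigma=\int_{v_s}^{v_l}\sqrt{2G}\,dv,\qquad\Delta H=\ln\frac{v_l}{v_s}+2\beta^2\big(v_s^{-2}-v_l^{-2}\big).$$

Here $\alpha\in(0,1)$ is the mass fraction of the small phase, $\Sigma$ measures the surface tension, and $T_0\Delta H$ is the latent heat of the fluid.

The standard trial profile with two interfaces [22] and the arithmetic–geometric mean inequality give

$$2\sqrt\kappa\int_{\varphi(0)}^{\varphi(\pi)}\sqrt{2G}\,dv\le\int\Big(\frac\kappa2\varphi'^2+G(\varphi)\Big)dM\le\big(2\Sigma+o(1)\big)\sqrt\kappa .$$

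The integral of $\sqrt G$ diverges at both $0$ and $\infty$, so $\varphi$ stays in a fixed compact subset of $(0,\infty)$. Also $\int G(\varphi)\to0$. Monotonicity and the prescribed mean then force $\varphi\to v_s$ for $|M|<\pi\alpha$ and $\varphi\to v_l$ for $\pi\alpha<|M|\le\pi$.

The two bounds therefore agree to leading order. This gives $\|\sqrt\kappa\,|\varphi'|-\sqrt{2G(\varphi)}\|^2=o(\sqrt\kappa)$, so the gradient term carries half the energy. Consequently

$$\sqrt\kappa\,d\to2\Sigma,\qquad m\to2\pi\alpha(1-\alpha)(v_l-v_s)^2,\qquad k\to2\Delta H\sin\pi\alpha .$$

With the physical viscosity $\mu=\epsilon\mu_0$ we have $\nu^2/\kappa=\mu^2/A$. Hence, as $\kappa\to0$,

$$\Gamma\nu^2=\big(1+o(1)\big)\,\frac{20\,\mu^2\,\Sigma^2}{\pi A\,\alpha(1-\alpha)\sin(\pi\alpha)\,(v_l-v_s)^2\,\Delta H}.\tag{15}$$

To leading order this sufficient amplitude does not depend on the length of the tube, and it is smallest at $\alpha=\frac12$. At fixed $\alpha$, the quintessence parameters $a$ and $\omega$ enter only through $v_s$, $v_l$ and $\Sigma$. The range of $\nu$ in which (14) holds does depend on $\kappa$.

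## 6 Conclusions

We have proved temporal chaos for the fluid associated with a Bardeen-AdS black hole in quintessence, keeping all Fourier modes and the exact equation of state. The result holds at any depth of the quench, throughout the coexistence region, and for almost every capillarity below $\kappa_*$. The chaos comes from the translation of a droplet. The critical amplitude near the ground state is quadratic in the viscosity, with the explicit upper coefficient in (14) and (15).

Theorems 1 and 2 use only the bound (2) and the fact that the pressure is affine and increasing in $T$. They therefore also apply to the Reissner–Nordström-AdS fluid of [3] and the Hayward fluid of [9].

The results have the following limits.

- The tube is periodic, and the chaotic solutions break the reflection symmetry imposed by the earlier mode expansions. We make no claim for a tube closed by rigid walls.
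- The horseshoe is topological. We do not show that it is hyperbolic or that typical solutions are chaotic.
- Theorem 2 concerns a fixed neighborhood of the ground states, not the whole phase space.
- The constants $c_0$ and $\vartheta_0$ are not computed, so we do not certify the particular numerical values plotted in [7]. The factor 20 is not claimed to be optimal.

Finding the best constant in (14) and treating rigid walls are natural next problems.

## References

[1] M. Slemrod and J. E. Marsden, Temporal and spatial chaos in a van der Waals fluid due to periodic thermal fluctuations, Adv. Appl. Math. 6 (1985) 135.

[2] D. Kubizňák and R. B. Mann, P–V criticality of charged AdS black holes, JHEP 07 (2012) 033.

[3] M. Chabab, H. El Moumni, S. Iraoui, K. Masmar and S. Zhizeh, Chaos in charged AdS black hole extended phase space, arXiv:1804.03960.

[4] S. Mahish and C. Bhamidipati, Chaos in charged Gauss–Bonnet AdS black holes in extended phase space, Phys. Rev. D 99 (2019) 106012.

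[5] Y. Chen, H. Li and S.-J. Zhang, Chaos in Born–Infeld–AdS black hole within extended phase space, Gen. Rel. Grav. 51 (2019) 134.

[6] C. Dai, S. Chen and J. Jing, Thermal chaos of a charged dilaton-AdS black hole in the extended phase space, arXiv:2002.01641.

[7] T.-Z. Wang and W.-B. Liu, Spatial and temporal chaos of a Bardeen-AdS black hole and effects of quintessence dark energy, arXiv:2201.01966.

[8] L. You, R.-B. Wang, Y.-C. Tang, J.-B. Deng and X.-R. Hu, Thermal chaos of quantum-corrected-AdS black hole in the extended phase space, arXiv:2408.02611.

[9] A. Singh, A. Modak and B. Panda, A note on chaos in Hayward black holes with string fluids, arXiv:2507.02716.

[10] P. Holmes and J. Marsden, A partial differential equation with infinitely many periodic orbits: chaotic oscillations of a forced beam, Arch. Rational Mech. Anal. 76 (1981) 135.

[11] M. Berti and C. Carminati, Chaotic dynamics for perturbations of infinite-dimensional Hamiltonian systems, Nonlinear Anal. 48 (2002) 481.

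[12] D. W. McLaughlin and A. C. Scott, Perturbation analysis of fluxon dynamics, Phys. Rev. A 18 (1978) 1652.

[13] D. Turaev and S. Zelik, Analytical proof of space-time chaos in Ginzburg–Landau equations, Discrete Contin. Dyn. Syst. 28 (2010) 1713.

[14] A. Onuki, Dynamic van der Waals theory of two-phase fluids in heat flow, arXiv:cond-mat/0501097.

[15] S. P. Hastings and J. B. McLeod, Chaotic motion of a pendulum with oscillatory forcing, Amer. Math. Monthly 100 (1993) 563.

[16] S. Ai and S. P. Hastings, A shooting approach to layers and chaos for a forced Duffing equation, arXiv:math/0105043.

[17] A. Boscaggin, G. Feltrin and E. Sovrano, High multiplicity and chaos for an indefinite problem arising from genetic models, arXiv:1905.04671.

[18] M. Levi, Nonchaotic behavior in the Josephson junction, Phys. Rev. A 37 (1988) 927.

[19] J. Carr, M. E. Gurtin and M. Slemrod, Structured phase transitions on a finite interval, Arch. Rational Mech. Anal. 86 (1984) 317.

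[20] Y. Giga, N. Kajiwara and K. Tsuda, On dynamic stability of energetically stable equilibria of the Navier–Stokes–Korteweg flows, arXiv:2608.05654.

[21] D. Henry, *Geometric Theory of Semilinear Parabolic Equations*, Lecture Notes in Mathematics 840, Springer, 1981, Chapter 3.

[22] L. Modica, The gradient theory of phase transitions and the minimal interface criterion, Arch. Rational Mech. Anal. 98 (1987) 123.
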